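\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hone}{\mathcal{H}^{1}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Pseudo-stopping times by elementary means]{An elementary proof of the characterization of pseudo-stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikeghbali and Yor characterized the random times $\rho$ at which bounded martingales keep their expectation. In particular, they showed that a local martingale stopped at such a time is still a local martingale once the filtration has been enlarged with $\rho$. We obtain this in one line of computation, by applying the definition to an increment of the martingale. We then prove their whole theorem with no stochastic calculus and no theorem on enlargements of filtrations.
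\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\Omega,\F,(\F_t)_{t\geq0},\Prob)$ satisfies the usual conditions, and $\rho$ is an $\F$-measurable random variable with values in $[0,\infty)$. Martingales are c\`adl\`ag and, unless another filtration is named, relative to $(\F_t)$. Indistinguishable processes are identified. We put $M^{*}=\sup_{t\geq 0}|M_t|$ and write $\Hone$ for the space of martingales $M$ with $\E M^{*}<\infty$.

\begin{definition}[\cite{NY}]
The time $\rho$ is called a pseudo-stopping time when
\begin{equation}\label{def}
\E M_\rho=\E M_0\qquad\text{for all }M\in\Hone .
\end{equation}
\end{definition}

The notion comes from an example of D. Williams \cite{W}. Run a Brownian motion until it reaches $1$, and let $\sigma$ be its last zero before then. The time of its maximum over $[0,\sigma]$ satisfies (\ref{def}), although it is not a stopping time.

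A. Nikeghbali and M. Yor \cite[Theorem 1]{NY} found several properties equivalent to (\ref{def}). The central one says that local martingales stopped at $\rho$ remain local martingales in the progressively enlarged filtration. They derived it from the decomposition formula of Jeulin and Yor \cite{JY}. The simplest proof known to us, and the closest to ours, is that of A. Aksamit and L. Li \cite[Theorem 1]{AL}. It replaces the formula by two other results: the reduction of stopping times of the enlarged filtration to those of $(\F_t)$, and the characterization of martingales by their expectations at stopping times.

The purpose of this note is twofold:
\begin{itemize}
\item to show that none of these three results is needed, because it is enough to apply (\ref{def}) to the martingale $\one_H(M_u-M_{s\wedge u})$, $u\geq0$, with $H\in\F_s$;
\item to prove the rest of the theorem at the same level, so that Doob's convergence and optional stopping theorems are the only results on martingales which we invoke.
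\end{itemize}

Section 2 contains the theorem and its proof. In Section 3, we compare this proof with the earlier ones and indicate where its ingredients come from.

\section{The characteristic properties and their proof}

\subsection{The objects attached to a random time}

The statement involves one filtration and three processes. We shall use nothing about them beyond the following definitions.

\begin{itemize}
\item The progressively enlarged filtration is
\[
\F^\rho_t=\bigcap_{s>t}\G_s,\qquad\text{where }\G_s=\F_s\vee\sigma(s\wedge\rho).
\]
\item Az\'ema's supermartingale $Z$ is the c\`adl\`ag version of $\Prob[\rho>t\mid\F_t]$.
\item The dual optional projection of $\one_{\{\rho\leq t\}}$ is the adapted, right-continuous, increasing process $A$, with $A_{0-}=0$, such that
\begin{equation}\label{dual}
\E X_\rho=\E\int_{[0,\infty)}X_u\,dA_u
\end{equation}
for all optional $X\geq0$. In particular, $\E A_\infty=1$.
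\item The martingale $\mu$ is given by $\mu_t=\E[A_\infty\mid\F_t]$.
\end{itemize}

For $X=\one_H\one_{(t,\infty)}$ with $H\in\F_t$, (\ref{dual}) reads $\E[\one_HZ_t]=\E[\one_H(A_\infty-A_t)]$. Hence
\begin{equation}\label{ZmuA}
Z=\mu-A.
\end{equation}
Once an integer $n\geq1$ is fixed, we denote the increments of a process $X$ along the grid of mesh $1/n$ by
\[
\delta_0X=X_0,\qquad \delta_kX=X_{k/n}-X_{(k-1)/n}\quad(k\geq1).
\]

\subsection{The theorem of Nikeghbali and Yor}

\begin{theorem}[\cite{NY}]\label{main}
Each of the conditions below implies the other three:
\begin{enumerate}
\item $\rho$ is a pseudo-stopping time;
\item $\mu\equiv1$;
\item $A_\infty=1$ a.s.;
\item for every $(\F_t)$ local martingale $M$, the process $(M_{t\wedge\rho})_{t\geq0}$ is an $(\F^\rho_t)$ local martingale.
\end{enumerate}
When all $(\F_t)$ martingales are continuous, one may add to this list:
\begin{enumerate}
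\setcounter{enumi}{4}
\item $Z$ is decreasing and $(\F_t)$ predictable.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(4)$. First let $M\in\Hone$. Given $s\geq0$ and $H\in\F_s$, the process
\[
N_u=\one_H\,(M_u-M_{s\wedge u}),\qquad u\geq0,
\]
is a martingale in $\Hone$ with $N_0=0$. Now $N_\rho$ vanishes unless $\rho>s$, and in that case $s\wedge\rho=s$. So, for every bounded Borel function $f$,
\begin{equation}\label{key}
\E\bigl[f(s\wedge\rho)\,\one_H\,(M_\rho-M_{s\wedge\rho})\bigr]=f(s)\,\E N_\rho=0 .
\end{equation}
The events $H\cap\{s\wedge\rho\in B\}$, with $B$ Borel, form a $\pi$-system which contains $\Omega$ and generates $\G_s$. Thus $\E[\one_GM_\rho]=\E[\one_GM_{s\wedge\rho}]$ for all $G\in\G_s$. If $G\in\F^\rho_t$, this holds for every $s>t$, and hence for $s=t$ by dominated convergence. Moreover $M_{t\wedge\rho}$ is $\G_t$-measurable, since $M$ is adapted and right-continuous. Therefore
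\[
M_{t\wedge\rho}=\E[M_\rho\mid\F^\rho_t],
\]
which is an $(\F^\rho_t)$ martingale.

If $M$ is only a local martingale, we may suppose $M_0=0$. Let $R_n\uparrow\infty$ be stopping times which reduce it to uniformly integrable martingales, and let $T_n=R_n\wedge\inf\{t:|M_t|>n\}$. Stopped at $T_n$, the process $M$ is dominated by $n+|M_{T_n}|$, so it lies in $\Hone$ and the above applies. As the $T_n$ are also $(\F^\rho_t)$ stopping times and increase to infinity, (4) follows.

\medskip
$(4)\Rightarrow(1)$. Let $M\in\Hone$, and let $S_n\uparrow\infty$ be bounded $(\F^\rho_t)$ stopping times which reduce $(M_{t\wedge\rho})$. Then $\E M_{S_n\wedge\rho}=\E M_0$, and dominated convergence gives (\ref{def}).

\medskip
$(2)\Leftrightarrow(3)$. This holds because $\mu_t=\E[A_\infty\mid\F_t]$ tends to $A_\infty$.

\medskip
$(1)\Leftrightarrow(3)$. If $M\in\Hone$ and $M^{*}A_\infty$ is integrable, then
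\begin{equation}\label{pair}
\E M_\rho=\E\int_{[0,\infty)}M_u\,dA_u
=\lim_{n\to\infty}\sum_{k\geq0}\E[M_{k/n}\,\delta_kA]
=\E[M_\infty A_\infty].
\end{equation}
The first equality is (\ref{dual}) for $M^{+}$ and $M^{-}$. The second holds because $M_{\lceil nu\rceil/n}\to M_u$, and the third because $\E[M_{k/n}\,\delta_kA]=\E[M_\infty\,\delta_kA]$. All the sums and integrals are dominated by $M^{*}A_\infty$.

Under (3), formula (\ref{pair}) applies to every $M\in\Hone$ and gives (1). Under (1), we apply it to the bounded martingale with $M_\infty=\operatorname{sgn}(A_\infty-1)$, and get
\[
\E|A_\infty-1|=\E M_\rho-\E M_0=0 .
\]

From now on, all $(\F_t)$ martingales are assumed to be continuous.

\medskip
$(5)\Rightarrow(1)$. Let $M\in\Hone$. Let $\rho_n$ be the largest $k/n<\rho$ with $1\leq k\leq n^2$, or $0$ if there is none, so that $\rho_n\to\rho$. Conditioning on $\F_{k/n}$, and then using $\E[Z_{(k-1)/n}\,\delta_kM]=0$, we find
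\[
\E[M_{\rho_n}-M_0]=\sum_{k=1}^{n^2}\E\bigl[\one_{\{\rho>k/n\}}\,\delta_kM\bigr]
=\E\sum_{k=1}^{n^2}\delta_kZ\,\delta_kM .
\]
As $Z$ decreases and takes its values in $[0,1]$, the last sum is at most $\sup_{k\geq1}|\delta_kM|$ in absolute value. This supremum is dominated by $2M^{*}$. It tends to $0$, because a continuous path with a finite limit at infinity is uniformly continuous. Letting $n\to\infty$, we obtain $\E M_\rho=\E M_0$.

\medskip
$(2)\Rightarrow(5)$. By (\ref{ZmuA}), $Z=1-A$ is decreasing. To see that it is predictable, we exhibit $\{Z\leq c\}$, for each rational $c$, as the zero set of a continuous adapted process. Let $T=\inf\{t:Z_t\leq c\}$, so that $\{T\leq t\}=\{Z_t\leq c\}$. With $e^{-\infty}=0$, the process
\[
U_t=e^{-(t\wedge T)}-\E[e^{-T}\mid\F_t],\qquad 0\leq t\leq\infty,
\]
is adapted and continuous. For each $t\leq\infty$ we have $U_t=0$ a.s. on $\{T\leq t\}$, so by continuity $U$ vanishes on $[T,\infty]$. Its first zero $S$ is thus a stopping time with $S\leq T$. By optional stopping,
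\[
0=\E U_S=\E[e^{-S}-e^{-T}],
\]
whence $S=T$ a.s. So $\{Z\leq c\}=\{U=0\}$ in $[0,\infty)\times\Omega$, up to an evanescent set.
\end{proof}

\begin{remark}
Only a bounded martingale was used to pass from $(1)$ to $(3)$. So it is enough to check (\ref{def}) on bounded martingales, and their density in $\Hone$ is not required to see this.
\end{remark}

\begin{remark}
The proof of $(1)\Leftrightarrow(4)$ involves none of $Z$, $A$ and $\mu$. It remains valid, word for word, if $\rho$ may be infinite, as is allowed in \cite{AL}.
\end{remark}

\section{Some comments on the earlier proofs}

\subsection{The passage to the enlarged filtration}

The main simplification concerns property (4). In \cite{NY}, it is deduced from (2) and the theorem of Jeulin and Yor \cite{JY}, according to which
\[
M_{t\wedge\rho}-\int_0^{t\wedge\rho}\frac{d\langle M,\mu\rangle_s}{Z_{s-}}
\]
is an $(\F^\rho_t)$ local martingale for an arbitrary random time. One thus computes the drift in general in order to see that it vanishes in a special case. Kardaras \cite{Kar} has given another proof of this formula, based on Girsanov's theorem.

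The idea of going straight from (1) to (4) is found in Aksamit and Li \cite{AL}. They quote from \cite[p.~186]{DMM} that to each $(\F^\rho_t)$ stopping time $\nu$ there corresponds an $(\F_t)$ stopping time $T$ with $\nu\wedge\rho=T\wedge\rho$. This gives $\E M_{\nu\wedge\rho}=\E M_0$ for all $\nu$, and they conclude with the criterion which recognizes a martingale from its expectations at stopping times.

Our test martingale is related to that criterion: $N$ is the difference between $M$ and $M$ stopped at the time equal to $s$ on $H$ and to $\infty$ elsewhere. The gain comes from forming it in the original filtration. No stopping time has to be carried from $(\F^\rho_t)$ back to $(\F_t)$, and (\ref{key}) yields the conditional expectation directly. All that is left of the theory of enlargements is the familiar observation that $s\wedge\rho$ is constant on $\{\rho>s\}$. Working by hand in an enlarged filtration that is not right-continuous, and regularizing afterwards, is a standard device; see for instance Kreher \cite{Kre}, who follows Mortimer and Williams \cite{MW}.

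\subsection{The remaining implications}

Here the ideas are classical, and we have only cut them down to what the theorem requires.

Identity (\ref{pair}) is the one used in \cite{NY} and \cite{AL}, and Riemann sums are a usual way to establish it. We need it only when $M$ is bounded or $A_\infty=1$, where integrability is obvious. The fact that $\mu$ is in BMO, or even square integrable, therefore plays no role.

For property (5), the proof in \cite{NY} quotes the uniqueness of the Doob--Meyer decomposition, and the equality of the optional and predictable $\sigma$-fields when all martingales are continuous. In place of the first, we used the estimate by which one ordinarily shows that a continuous martingale of finite variation is constant. In place of the second, we used the process $U$, which is a version of the classical way of announcing a stopping time by means of a supermartingale (compare Chung and Walsh \cite{CW}). Aksamit and Li also give a substitute for (5) in filtrations with discontinuous martingales. That addition is not part of Theorem \ref{main}, and we have not considered it.

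\begin{thebibliography}{99}

\bibitem{AL}\textsc{Aksamit, A. and Li, L.} (2016). Projections, pseudo-stopping times and the immersion property. \textit{S\'em. Proba. XLVIII, Lecture Notes in Mathematics} \textbf{2168}, Springer. arXiv:1409.0298.

\bibitem{CW}\textsc{Chung, K.L. and Walsh, J.B.} (1974). Meyer's theorem on predictability. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{29} 253--256.

\bibitem{DMM}\textsc{Dellacherie, C., Maisonneuve, B. and Meyer, P.A.} (1992). \textit{Probabilit\'es et potentiel, Chapitres XVII--XXIV.} Hermann.

\bibitem{JY}\textsc{Jeulin, T. and Yor, M.} (1978). Grossissement d'une filtration et semi-martingales: formules explicites. \textit{S\'em. Proba. XII, Lecture Notes in Mathematics} \textbf{649} 78--97.

\bibitem{Kar}\textsc{Kardaras, C.} (2015). On the stochastic behaviour of optional processes up to random times. \textit{Ann. Appl. Probab.} \textbf{25} 429--464.

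\bibitem{Kre}\textsc{Kreher, D.} Change of measure up to a random time: Details. arXiv:1309.6141.

\bibitem{MW}\textsc{Mortimer, T.M. and Williams, D.} (1991). Change of measure up to a random time: Theory. \textit{J. Appl. Probab.} \textbf{28} 914--918.

\bibitem{NY}\textsc{Nikeghbali, A. and Yor, M.} (2005). A definition and some characteristic properties of pseudo-stopping times. \textit{Ann. Probab.} \textbf{33} 1804--1824. arXiv:math/0406459.

\bibitem{W}\textsc{Williams, D.} (2002). A non-stopping time with the optional-stopping property. \textit{Bull. London Math. Soc.} \textbf{34} 610--612.

\end{thebibliography}

\end{document}
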